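\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{spt}

\begin{document}

\title{A short proof of the Cartan property for $p=1$ in metric spaces%
\footnote{{\bf Mathematics Subject Classification}: 30L99, 31E05, 26B30.
\hfill\break {\it Keywords\,}: metric measure space, bounded variation,
superminimizer, obstacle problem, thin set, Cartan property}}
\author{Claude}
\date{Autonomous unpublished manuscript}
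\maketitle

\begin{abstract}
We give a short proof of Lahti's weak Cartan property for $1$-superminimizers
in a complete metric space with a doubling measure and a Poincar\'e inequality.
The proof produces a single superminimizer, so it also gives the strong form
of the property, due to Bonicatto, Lahti and Pasqualetto. We solve one obstacle
problem, test it with one competitor at each scale, and obtain an elementary
recurrence for the density of the solution. No Harnack inequality,
decomposition into annuli, or case analysis is needed.
\end{abstract}

\section{Introduction}

In nonlinear potential theory, a set that is thin at a point can be separated
from that point by a superharmonic function. This is known as the Cartan
property. For $1<p<\infty$, in metric spaces with a doubling measure and a
Poincar\'e inequality, Bj\"orn, Bj\"orn and Latvala proved a weak version with
two functions in \cite{BBL-WC} and a version with one function in
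\cite{BBL-CCK}. The general theory is presented in the monograph \cite{BB}.

When $p=1$, the energy is the total variation, and the role of superharmonic
functions is played by $1$-superminimizers; see Sections
\ref{sec:prelim}--\ref{sec:fine} for the definitions. Lahti's \emph{weak Cartan
property} \cite[Theorem 1.1]{L-WC} says the following. If $A$ is $1$-thin at
$x\notin A$, then for some $R>0$ there are $u_1,u_2\in\BV(X)$, both
$1$-superminimizers in $B(x,R)$, with $\max\{u_1^\wedge,u_2^\wedge\}=1$ in
$A\cap B(x,R)$ and $u_1^\vee(x)=u_2^\vee(x)=0$. It was later applied to the
Choquet and Kellogg properties \cite{L-CK} and to Federer's characterization of
sets of finite perimeter \cite{L-Fed}. Its proof first establishes a weak Harnack
inequality, then divides the set between two families of alternating annuli and
compares the solutions of infinitely many obstacle problems.

Bonicatto, Lahti and Pasqualetto \cite[Section 8]{BLP} showed that one
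superminimizer suffices. They work with a solution of an obstacle problem and
with perimeter estimates for sets from which a ball has been removed, and they
argue by contradiction through several cases and subcases.

The purpose of this note is to give a short and direct proof of the following
theorem. The weak Cartan property follows by taking $u_1=u_2=u$.

\begin{theorem}\label{thm:main}
Suppose that $A\subset X$ is $1$-thin at a point $x\in X\setminus A$. Then for
every sufficiently small $R>0$ there is a function $u\in\BV(X)$ that is a
$1$-superminimizer in $B(x,R)$ and satisfies
\[
u^\wedge=1\ \text{ in }A\cap B(x,R),\qquad u^\vee(x)=0.
\]
\end{theorem}

We take $u=\chi_E$, where $E$ has least perimeter among the sets containing a
suitable neighborhood of $A\cap B(x,R)$. Let $\theta_i$ be the density of $E$ in
$B(x,2^{-i}R)$. We compare $\chi_E$ with $(1-\eta)\chi_E+\psi$, where $\eta$ is
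a cutoff function and $\psi$ is a test function for the capacity of $A$ at the
same scale. Together with the Sobolev inequality, this gives
\[
\theta_{i+1}\le C\theta_i^{1/Q}(4\theta_i+\delta_i),
\]
where thinness makes the numbers $\delta_i$ small and forces $\delta_i\to0$.
Since $\theta_0$ is small, it follows that $\theta_i\to 0$, and this is the
theorem. The further conclusions obtained in \cite[Section 5]{L-WC} also hold for
$E$: its scaled perimeter vanishes at $x$ (Theorem \ref{thm:set}), and
$\{\chi_E^\vee>0\}$ is $1$-thin at $x$ (Proposition \ref{prop:thin}).

Only the proof is offered as new. The obstacle problem is that of \cite{L-WC},
and the use of a single solution appears in \cite{BLP}. Combining a cutoff with
the Sobolev inequality to improve a small density is De Giorgi's classical
method, which is used in metric spaces in \cite{KKLS} and \cite[Section 3]{L-WC}.
Our point is that it can be applied in balls centered at $x$, across the
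obstacle, at the cost of the additive error $\delta_i$. No result of \cite{L-WC}
or \cite{BLP} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation and state the standard facts on which the proof rests.

We work in a complete metric space $(X,d)$ with at least two points. For an open
ball $B=B(x,r)$ we write $aB:=B(x,ar)$. The Borel regular outer measure $\mu$ is
doubling, that is, $0<\mu(2B)\le C_d\mu(B)<\infty$ for all balls $B$.
Closed bounded subsets of $X$ are then compact.

A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(y)-u(z)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$ with end points $y,z$. The space $N^{1,1}(X)$ consists of the everywhere
defined integrable functions that have an integrable upper gradient, and $g_u$
denotes the minimal $1$-weak upper gradient of $u$; see \cite[Chapters 1--2]{BB}.
For locally Lipschitz $u$ and $v$ we have
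\begin{equation}\label{eq:product}
g_{uv}\le |u|g_v+|v|g_u\quad\text{a.e.},
\end{equation}
and $g_u=0$ a.e.\ on each set $\{u=c\}$ \cite[Theorem 2.15, Corollary 2.21]{BB}.
If $u$ is $L$-Lipschitz, then $g_u\le L$ a.e.

We assume that $X$ supports a $(1,1)$-Poincar\'e inequality: there are $C_P>0$
and $\lambda\ge1$ such that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le \frac{C_Pr}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
whenever $B=B(x,r)$, $u\in L^1_\loc(X)$ has mean $u_B$ over $B$, and $g$ is an
upper gradient of $u$. This implies the Sobolev inequality
\cite[Theorems 4.21 and 5.51]{BB}: there are $Q>1$ and $C_S\ge1$, depending only
on $C_d,C_P,\lambda$, such that
\begin{equation}\label{eq:sobolev}
\Vert u\Vert_{L^{Q/(Q-1)}(X)}\le \frac{C_Sr}{\mu(B(x,r))^{1/Q}}\int_Xg_u\,d\mu
\end{equation}
whenever $0<r<\frac14\diam X$ and $u\in N^{1,1}(X)$ vanishes outside $B(x,r)$.

For a bounded open set $\Om$ and $A\subset\Om$, the variational capacity is
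\[
\rcapa_1(A,\Om):=\inf\left\{\int_Xg_u\,d\mu:\ u\in N^{1,1}(X),\ u\ge\chi_A,\
u=0\text{ in }X\setminus\Om\right\}.
\]
It is monotone and countably subadditive in $A$ \cite[Chapter 6]{BB}. If
$\overline A\subset\Om$, then by \cite[Theorem 6.19]{BB},
\begin{equation}\label{eq:outer}
\rcapa_1(A,\Om)=\inf\{\rcapa_1(U,\Om):\ U\text{ open},\ A\subset U\subset\Om\}.
\end{equation}

The total variation of $u\in L^1_\loc(\Om)$ in an open set $\Om$ is
\[
\Vert Du\Vert(\Om):=\inf\liminf_{k\to\infty}\int_\Om g_{u_k}\,d\mu,
\]
where the infimum is over sequences of locally Lipschitz functions $u_k\to u$ in
$L^1_\loc(\Om)$. By a diagonal argument, some sequence satisfies
$\int_\Om g_{u_k}\,d\mu\to\Vert Du\Vert(\Om)$; we call such a sequence
\emph{optimal}. We write $u\in\BV(\Om)$ if $u\in L^1(\Om)$ and
$\Vert Du\Vert(\Om)<\infty$, and $P(E,\cdot):=\Vert D\chi_E\Vert(\cdot)$.

The total variation is subadditive in $u$ and lower semicontinuous under
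$L^1_\loc$-convergence. If $u\in N^{1,1}(X)$, then
$\Vert Du\Vert(X)\le\int_Xg_u\,d\mu$, because Lipschitz functions are dense in
$N^{1,1}(X)$ \cite[Theorem 5.1]{BB}. We use three basic facts from
\cite[Theorems 3.4 and 3.7, Proposition 4.2]{M}. For $u\in\BV(X)$, the set
function $\Vert Du\Vert$ extends to a finite Radon measure. Every bounded
sequence in $\BV(X)$ has a subsequence converging in $L^1_\loc(X)$. Finally, for
$u\in\BV(X)$ we have the coarea formula
\[
\Vert Du\Vert(X)=\int_{-\infty}^\infty P(\{u>t\},X)\,dt.
\]

We will use the Sobolev inequality in the following form, with $C_I:=2C_S$. If
$B=B(x,r)$, $0<r<\frac18\diam X$, and $w\in\BV(X)$ vanishes a.e.\ outside $B$,
then
\begin{equation}\label{eq:iso}
\int_X|w|\,d\mu\le C_Ir\left(\frac{\mu(\{w\ne0\})}{\mu(B)}\right)^{1/Q}\Vert Dw\Vert(X).
\end{equation}
To see this, take an optimal sequence $(w_k)$ for $w$ and a Lipschitz function
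$0\le\zeta\le1$ that equals $1$ in $B$ and $0$ outside $2B$. Since $wg_\zeta=0$
a.e., \eqref{eq:product} gives
$\limsup_k\int_Xg_{\zeta w_k}\,d\mu\le\Vert Dw\Vert(X)$. Now apply
\eqref{eq:sobolev} to $\zeta w_k$ in $2B$, and use Fatou's lemma and H\"older's
inequality.

For a measurable set $E$, write
\[
\theta_E(y,r):=\frac{\mu(E\cap B(y,r))}{\mu(B(y,r))}.
\]
The upper and lower approximate limits of $u$ are
\[
u^\vee(y):=\inf\Big\{t\in\R:\ \lim_{r\to0}\theta_{\{u>t\}}(y,r)=0\Big\},
\qquad u^\wedge:=-(-u)^\vee.
\]
In particular, $\chi_E^\vee(y)=0$ exactly when $\theta_E(y,r)\to0$, and
$\chi_E^\wedge(y)=1$ exactly when $\theta_E(y,r)\to1$, as $r\to0$.

\section{Superminimizers and obstacle problems}\label{sec:obstacle}

This section contains the existence of solutions and the one energy estimate
that we need.

\begin{definition}
A function $u\in\BV_\loc(\Om)$ is a \emph{$1$-superminimizer} in the open set
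$\Om$ if
\[
\Vert Du\Vert(\supp\varphi)\le\Vert D(u+\varphi)\Vert(\supp\varphi)
\]
for every nonnegative $\varphi\in\BV(\Om)$ with compact support in $\Om$.
\end{definition}

For the rest of the section, $\Om$ is a ball of radius less than
$\frac18\diam X$ and $W\subset\Om$ is a Borel set. Let
\[
\mathcal K_W(\Om):=\{v\in\BV(X):\ v\ge\chi_W\text{ a.e.},\ v=0\text{ a.e.\ in }X\setminus\Om\}.
\]
We call a set $E$ a \emph{solution} of the $\mathcal K_W(\Om)$-obstacle problem
if $\chi_E\in\mathcal K_W(\Om)$ and $P(E,X)\le\Vert Dv\Vert(X)$ for all
$v\in\mathcal K_W(\Om)$. The first lemma is the usual direct method, as in
\cite[Section 3]{L-WC}.

\begin{lemma}\label{lem:existence}
If $\mathcal K_W(\Om)\ne\emptyset$, then there is a solution $E$, and $\chi_E$
is a $1$-superminimizer in $\Om$.
\end{lemma}

\begin{proof}
A minimizing sequence for $\Vert Dv\Vert(X)$ in $\mathcal K_W(\Om)$ is bounded in
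$\BV(X)$ by \eqref{eq:iso}. Compactness and lower semicontinuity yield a
minimizer $u\in\mathcal K_W(\Om)$. By the coarea formula, some $t\in(0,1)$
satisfies $P(\{u>t\},X)\le\Vert Du\Vert(X)$, and then $E:=\{u>t\}$ is a solution.

Let $\varphi\in\BV(\Om)$ be nonnegative with compact support in $\Om$, and extend
it by zero. Then $\chi_E+\varphi\in\mathcal K_W(\Om)$, so
$P(E,X)\le\Vert D(\chi_E+\varphi)\Vert(X)$. The two variation measures agree on
the open set $X\setminus\supp\varphi$. Subtracting this common part gives the
superminimizing inequality.
\end{proof}

The next lemma is a Caccioppoli inequality in which the cutoff function is
allowed to meet the obstacle.

\begin{lemma}\label{lem:caccioppoli}
Let $E$ be a solution, and let $\eta\colon X\to[0,1]$ be Lipschitz with bounded
support. If $\psi\in\BV(X)$ vanishes outside $\Om$ and $\psi\ge\eta\chi_W$, then
\[
\Vert D(\eta\chi_E)\Vert(X)\le2\int_Eg_\eta\,d\mu+\Vert D\psi\Vert(X).
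\]
\end{lemma}

\begin{proof}
Take an optimal sequence $(u_k)$ for $\chi_E$. By \eqref{eq:product},
\[
g_{\eta u_k}+g_{(1-\eta)u_k}\le g_{u_k}+2|u_k|g_\eta\quad\text{a.e.}
\]
The function $g_\eta$ is bounded and vanishes a.e.\ outside a compact set. So
integrating and letting $k\to\infty$ gives
\[
\Vert D(\eta\chi_E)\Vert(X)+\Vert D((1-\eta)\chi_E)\Vert(X)\le P(E,X)+2\int_Eg_\eta\,d\mu.
\]
The function $(1-\eta)\chi_E+\psi$ vanishes a.e.\ outside $\Om$ and is a.e.\ at
least $(1-\eta)\chi_W+\eta\chi_W=\chi_W$. Hence it belongs to
$\mathcal K_W(\Om)$, and
\[
P(E,X)\le\Vert D((1-\eta)\chi_E)\Vert(X)+\Vert D\psi\Vert(X).
\]
Add the last two inequalities and cancel the common terms, which are finite.
\end{proof}

\section{Thin sets}\label{sec:fine}

We now turn thinness, as defined in \cite{L-FC}, into an obstacle and a sequence
of test functions.

\begin{definition}
A set $A\subset X$ is \emph{$1$-thin} at $x\in X$ if
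\[
\lim_{r\to0}r\,\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))}=0.
\]
\end{definition}

The construction below is a variant of the standard enlargement of a thin set to
an open one; compare \cite[Lemma 4.7]{BBL-WC} and \cite[Lemma 4.4]{L-WC}.

\begin{lemma}\label{lem:obstacle}
Let $A$ be $1$-thin at $x\notin A$, let $\eps>0$, and let $R>0$ be sufficiently
small. Put $r_i:=2^{-i}R$ and $B_i:=B(x,r_i)$ for $i=0,1,\ldots$. Then there are
a Borel set $W\subset B_0$, whose interior contains $A\cap B_0$, and functions
$\psi_i\in\BV(X)$ vanishing outside $4B_0$, such that
$\psi_i\ge\chi_{W\cap B_i}$ and the numbers
\[
\delta_i:=r_i\,\frac{\Vert D\psi_i\Vert(X)}{\mu(B_i)}
\]
satisfy $\delta_i\le\eps$ for all $i$ and $\delta_i\to0$.
\end{lemma}

\begin{proof}
By thinness and doubling, the numbers $r_i\rcapa_1(A\cap2B_i,4B_i)/\mu(B_i)$ tend
to zero, and they are all less than $\eps$ when $R$ is small. By
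\eqref{eq:outer} we can therefore choose open sets $U_i\supset A\cap2B_i$ and
functions $\psi_i\in N^{1,1}(X)$, with $\psi_i\ge\chi_{U_i}$ and $\psi_i=0$
outside $4B_i$, for which $\delta_i\le\eps$ and $\delta_i\to0$. Let
\[
W:=B_0\setminus\bigcup_{i=0}^\infty(B_i\setminus U_i).
\]
Then $W\cap B_i\subset U_i$, so $\psi_i\ge\chi_{W\cap B_i}$. If $y\in A\cap B_0$,
then $y\ne x$, so there is a largest $j\ge0$ with $y\in2B_j$. The open set
$(B_0\cap U_0\cap\dots\cap U_j)\setminus\overline{B_{j+1}}$ contains $y$ and is
contained in $W$.
\end{proof}

\section{The Cartan property}\label{sec:cartan}

We prove Theorem \ref{thm:main} in the following more detailed form.

\begin{theorem}\label{thm:set}
Suppose that $A\subset X$ is $1$-thin at $x\in X\setminus A$. Then for every
sufficiently small $R>0$ there is a set $E$ such that $\chi_E\in\BV(X)$ is a
$1$-superminimizer in $B(x,R)$, $\chi_E^\wedge=1$ in $A\cap B(x,R)$, and
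\begin{equation}\label{eq:decay}
\lim_{r\to0}\theta_E(x,r)=0,\qquad
\lim_{r\to0}r\,\frac{P(E,B(x,r))}{\mu(B(x,r))}=0.
\end{equation}
\end{theorem}

\begin{proof}
Define $\tau>0$ by $C_dC_I\tau^{1/Q}=1/8$. Apply Lemma \ref{lem:obstacle} with
$\eps:=\tau/(4C_I)\le\tau$ and with any sufficiently small
$R<\frac1{32}\diam X$. Since $\psi_0\in\mathcal K_W(4B_0)$, Lemma
\ref{lem:existence} gives a solution $E$ of the $\mathcal K_W(4B_0)$-obstacle
problem, and $\chi_E$ is a $1$-superminimizer in $4B_0$, hence in $B_0$. We have
$\chi_E^\wedge=1$ in the interior of $W$, and so in $A\cap B_0$.

It remains to prove \eqref{eq:decay}. Write $\theta_i:=\theta_E(x,r_i)$. By
\eqref{eq:iso} in the ball $4B_0$ and the minimality of $E$,
\[
\mu(E)\le4C_IR\,P(E,X)\le4C_IR\,\Vert D\psi_0\Vert(X)=4C_I\delta_0\,\mu(B_0).
\]
Thus $\theta_0\le\tau$.

Let $\eta_i\colon X\to[0,1]$ be a $2/r_i$-Lipschitz function that equals $1$ in
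$B_{i+1}$ and $0$ outside $B_i$. Then $g_{\eta_i}\le(2/r_i)\chi_{B_i}$ a.e.\ and
$\psi_i\ge\eta_i\chi_W$, so Lemma \ref{lem:caccioppoli} gives
\begin{equation}\label{eq:energy}
\Vert D(\eta_i\chi_E)\Vert(X)\le(4\theta_i+\delta_i)\frac{\mu(B_i)}{r_i}.
\end{equation}
The function $\eta_i\chi_E$ equals $1$ in $E\cap B_{i+1}$ and vanishes outside
$E\cap B_i$. Applying \eqref{eq:iso} to it in $B_i$, we get
$\mu(E\cap B_{i+1})\le C_I\theta_i^{1/Q}(4\theta_i+\delta_i)\mu(B_i)$, and hence
\[
\theta_{i+1}\le C_dC_I\,\theta_i^{1/Q}(4\theta_i+\delta_i).
\]
If $\theta_i\le\tau$, this yields
\begin{equation}\label{eq:recurrence}
\theta_{i+1}\le\frac{\theta_i}2+\frac{\delta_i}8\le\tau.
\end{equation}
By induction, \eqref{eq:recurrence} holds for all $i$. As $\delta_i\to0$, we
obtain $\limsup_i\theta_i\le\frac12\limsup_i\theta_i$, and so $\theta_i\to0$.

Finally, let $r_{i+2}<r\le r_{i+1}$. Since $\eta_i\chi_E=\chi_E$ in $B(x,r)$,
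doubling and \eqref{eq:energy} give
\[
\theta_E(x,r)\le C_d^2\theta_i,\qquad
r\,\frac{P(E,B(x,r))}{\mu(B(x,r))}\le C_d^2(4\theta_i+\delta_i).
\]
Both bounds tend to zero as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u:=\chi_E$ with $E$ from Theorem \ref{thm:set}. The first limit in
\eqref{eq:decay} says that $u^\vee(x)=0$.
\end{proof}

In \cite{L-WC}, the Caccioppoli inequality for $\chi_E$ is applied only in balls
that miss the obstacle. This is why empty annuli have to be created there, and
why two superminimizers appear. The term $\Vert D\psi\Vert(X)$ in Lemma
\ref{lem:caccioppoli} removes that restriction.

The detailed form of the weak Cartan property in \cite[Section 5]{L-WC} has one
more conclusion, the thinness of $\{\chi_E^\vee>0\}$. It is not needed for
Theorem \ref{thm:main}, and it follows from \eqref{eq:decay} alone by the
covering argument behind the boxing inequality; compare \cite{KKST} and
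\cite[Lemma 4.3]{L-FC}. We include the argument so that the detailed form is
recovered in full, with both of its sets equal to $E$.

Two more standard facts are needed, for $\chi_E\in\BV(X)$. The Poincar\'e
inequality, applied to an optimal sequence, gives the relative isoperimetric
inequality
\begin{equation}\label{eq:reliso}
\min\{\theta_E(y,s),1-\theta_E(y,s)\}\,\mu(B(y,s))\le2C_Ps\,P(E,B(y,\lambda s)).
\end{equation}
Next, by Ambrosio's density theorem \cite[Theorem 5.4]{A}, there is
$\gamma\in(0,1/2]$, depending only on $C_d,C_P,\lambda$, such that
\begin{equation}\label{eq:density}
\{\chi_E^\vee>0\}\subset G\cup N,\qquad
G:=\Big\{y\in X:\ \liminf_{s\to0}\theta_E(y,s)\ge\gamma\Big\},
\end{equation}
where $N$ has zero Hausdorff measure of codimension one. This means that $N$ can
be covered by countably many balls $B(z_j,t_j)$ with $\sup_jt_j$ and
$\sum_j\mu(B(z_j,t_j))/t_j$ arbitrarily small.

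\begin{proposition}\label{prop:thin}
If $\chi_E\in\BV(X)$ satisfies \eqref{eq:decay}, then $\{\chi_E^\vee>0\}$ is
$1$-thin at $x$.
\end{proposition}

\begin{proof}
Let $B:=B(x,r)$, and let $C$ denote constants depending only on
$C_d,C_P,\lambda$. Testing with a Lipschitz cutoff shows that
\begin{equation}\label{eq:ball}
\rcapa_1(B(z,t),2B)\le C_d\,\frac{\mu(B(z,t))}t\qquad\text{if }B(z,2t)\subset2B.
\end{equation}
By countable subadditivity it follows that $\rcapa_1(N\cap B,2B)=0$.

Put $s:=r/(10\lambda)$. For $y\in B$ we have $B(y,s)\subset2B\subset B(y,3r)$,
and so $\theta_E(y,s)\le C\theta_E(x,2r)$. We take $r$ so small that this bound
is at most $\gamma/2$. For $y\in G\cap B$, let $s_y$ be the first of the radii
$s,s/2,s/4,\ldots$ with $\theta_E(y,s_y/2)>\gamma/2$. Then
$\gamma/(2C_d)\le\theta_E(y,s_y)\le\gamma/2$, and \eqref{eq:reliso} gives
\[
\frac{\mu(B(y,s_y))}{s_y}\le CP(E,B(y,\lambda s_y)).
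\]
By the $5r$-covering theorem, there are countably many disjoint balls
$B(y_k,\lambda s_k)$, with $y_k\in G\cap B$ and $s_k:=s_{y_k}$, such that the
balls $B(y_k,5\lambda s_k)$ cover $G\cap B$. Note that
$B(y_k,10\lambda s_k)\subset2B$. By \eqref{eq:density}, \eqref{eq:ball} and
doubling,
\begin{align*}
\rcapa_1(\{\chi_E^\vee>0\}\cap B,2B)
&\le C\sum_k\frac{\mu(B(y_k,s_k))}{s_k}\\
&\le C\sum_kP(E,B(y_k,\lambda s_k))\le CP(E,2B).
\end{align*}
Multiply by $r/\mu(B)$ and let $r\to0$, using doubling and the second limit in
\eqref{eq:decay}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio,
\emph{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn,
\emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

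\bibitem{BBL-WC} A. Bj\"orn, J. Bj\"orn, and V. Latvala,
\emph{The weak Cartan property for the $p$-fine topology on metric spaces},
Indiana Univ. Math. J. 64 (2015), 915--941.

\bibitem{BBL-CCK} A. Bj\"orn, J. Bj\"orn, and V. Latvala,
\emph{The Cartan, Choquet and Kellogg properties for the fine topology on metric spaces},
J. Anal. Math. 135 (2018), 59--83.

\bibitem{BLP} P. Bonicatto, P. Lahti, and E. Pasqualetto,
\emph{A topological characterization of indecomposable sets of finite perimeter},
preprint, 2025, arXiv:2512.18319.

\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent, and N. Shanmugalingam,
\emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces},
J. Geom. Anal. 23 (2013), 1607--1640.

\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\emph{Lebesgue points and capacities via the boxing inequality in metric spaces},
Indiana Univ. Math. J. 57 (2008), 401--430.

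\bibitem{L-FC} P. Lahti,
\emph{A notion of fine continuity for BV functions on metric spaces},
Potential Anal. 46 (2017), 279--294.

\bibitem{L-WC} P. Lahti,
\emph{Superminimizers and a weak Cartan property for $p=1$ in metric spaces},
J. Anal. Math. 140 (2020), 55--87; arXiv:1706.01873.

\bibitem{L-CK} P. Lahti,
\emph{The Choquet and Kellogg properties for the fine topology when $p=1$ in metric spaces},
J. Math. Pures Appl. 126 (2019), 195--213.

\bibitem{L-Fed} P. Lahti,
\emph{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{M} M. Miranda, Jr.,
\emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. 82 (2003), 975--1004.

\end{thebibliography}

\end{document}
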